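\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[subsection]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}

\title{\textbf{Almost all binary sequences of length $2^m$ are determined by their periodic autocorrelation}}
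\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{periodic autocorrelation} of a sequence $a\in\{\pm1\}^n$ is the list of sums
\[ C_\ell(a)=\sum_{j\in\Z_n}a_ja_{j+\ell}\qquad(\ell\in\Z_n).\]
It is unchanged by shifting, reversing or negating $a$. Patterson (1944) found that such data, which is what X-ray diffraction measures, need not determine the underlying structure. Ambiguity of this kind is believed to be rare. We prove this when $n$ is a power of two: all but a proportion $\exp(-n^{1/6})$ of the sequences are determined by their periodic autocorrelation, up to the three symmetries. It follows that, for these $n$, a random subset of $\Z_n$ has a non-trivial homometric partner with probability asymptotic to $\sqrt{2/(\pi n)}$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

For $A\subseteq\Z_n$ and $\ell\in\Z_n$, let $d_A(\ell):=|A\cap(A+\ell)|$. Two subsets $A$ and $B$ are \emph{homometric} if $d_A=d_B$. Translates and reflections of $A$ are homometric to $A$, and we call these partners \emph{trivial}. Patterson \cite{Patterson} discovered non-trivial pairs, such as $\{0,1,3,4\}$ and $\{0,1,2,5\}$ in $\Z_8$. They describe different crystals with the same diffraction pattern.

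\begin{problem}[Patterson's problem]
How often is a subset of $\Z_n$ determined, up to translation and reflection, by its multiset of differences?
\end{problem}

The same reconstruction task is studied as the \emph{beltway problem} \cite{LSS} and as \emph{bit retrieval} \cite{Elser}. It is convenient to encode $A$ by the sequence $a\in\{\pm1\}^n$ that equals $1$ exactly on $A$. Then
\begin{equation}\label{eq:dictionary}
C_\ell(a):=\sum_{j\in\Z_n}a_ja_{j+\ell}=n-4|A|+4d_A(\ell).
\end{equation}
Let $\mathcal G$ be the group generated by the cyclic shift, the reversal and the negation of sequences. It has order $4n$ for $n\ge3$, and it preserves every $C_\ell$. We call $a$ \emph{ambiguous} if some $b\in\{\pm1\}^n$ outside the orbit $\mathcal Ga$ has $C_\ell(b)=C_\ell(a)$ for all $\ell$. Ambiguity is generally expected to be exceptional (cf.\ \cite{Elser}), in the following sense.

\begin{conjecture}[Uniqueness conjecture]\label{conj:unique}
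The proportion of ambiguous sequences in $\{\pm1\}^n$ tends to $0$ as $n\to\infty$.
\end{conjecture}

Several neighbouring questions have been answered. Rosenblatt and Seymour \cite{RS} described homometry algebraically, and Rosenblatt \cite{Rosenblatt} studied it in cyclic groups. Bendory, Edidin and Gonzalez \cite{BEG} reduced phase retrieval over a generic finite alphabet to a question on homometric partitions. If the \emph{triple} correlation is given, then almost every subset of $\Z_n$ is determined up to translation; see Radcliffe and Scott \cite{RadScott} and Keleti and Kolountzakis \cite{KK}.

For the \emph{aperiodic} autocorrelation, uniqueness is governed by factorization in $\Z[x]$ (see \cite{KRW}). Kogler \cite{Kogler} recently proved the Odlyzko--Poonen conjecture that a random $0,1$ polynomial with constant term $1$ is irreducible with high probability. This gives uniqueness for almost all subsets of an interval. The periodic autocorrelation carries less information, and irreducibility in $\Z[x]$ does not control it. To our knowledge, Conjecture \ref{conj:unique} has not been proved along any infinite sequence of lengths.

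\subsection{Connection to cyclotomic fields}

In their proof of the cyclotomic conjecture, Kaur and Kumar \cite{KaurKumar} take a factorization over a cyclotomic field and replace one factor by its conjugate reciprocal. The autocorrelation does not change, and the trace inequality then restricts the new polynomial so severely that it can be identified. Over $\Q$ this device goes back to Ljunggren \cite{Ljunggren}, and it also appears in \cite{Kogler}.

We apply the device to ideals. Write $a(x)=\sum_{j=0}^{n-1}a_jx^j$, and let $\zeta\ne1$ be an $n$-th root of unity. If $a$ and $b$ have the same periodic autocorrelation, then the cyclotomic integers $\alpha=a(\zeta)/2$ and $\beta=b(\zeta)/2$ satisfy $\alpha\ol\alpha=\beta\ol\beta$. When they are non-zero, this forces
\[ (\alpha)=\fu\fv\qquad\text{and}\qquad(\beta)=\fu\ol\fv\]
for some ideals $\fu$ and $\fv$. This description of the solutions is standard; see, for example, \cite{HS}. The trace inequality shows that one of the two factors has small norm.

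Since $\alpha$ has many non-zero coefficients, we cannot list the possibilities as in \cite{KaurKumar}, and we count them instead. For this we supplement the trace inequality, which bounds the length of a non-zero element of an ideal from below, by the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD}, which bounds the number of short elements.

\subsection{Our contribution}

We prove Conjecture \ref{conj:unique} for lengths that are powers of two.

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large power of two. Then at most $2^n\exp(-n^{1/6})$ sequences in $\{\pm1\}^n$ are ambiguous.
\end{theorem}

By \eqref{eq:dictionary}, a set of size $n/2$ is homometric to its complement. This fact was known to Patterson, and is called the hexachord theorem in music theory. Theorem \ref{thm:main} implies that it accounts for almost all homometry.

\begin{theorem}\label{thm:sets}
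Let $n\to\infty$ through the powers of two.
\begin{enumerate}[$(i)$]
\item A uniformly random subset of $\Z_n$ has a non-trivial homometric partner with probability
\[ 2^{-n}\binom n{n/2}+O\big(\exp(-n^{1/6})\big)\sim\sqrt{\frac2{\pi n}}.\]
\item The sequences in $\{\pm1\}^n$ have $(1+o(1))\,2^n/(4n)$ distinct periodic autocorrelations.
\end{enumerate}
\end{theorem}

We do not prove Conjecture \ref{conj:unique} for other lengths. Our argument climbs the tower of $2$-power cyclotomic fields. Lower in the tower, $\alpha$ has large random coefficients, and this is enough for uniqueness. Near the top the coefficients are small, and we need a congruence modulo $2$ supplied by the lower fields. A prime length has no such tower, and that case seems to require a further idea.

Section \ref{sec:proof} contains the proofs of both theorems.

\section{Proof of the uniqueness conjecture for powers of two}\label{sec:proof}

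\subsection{Notational setup}

Let $N$ be a large power of two, and put
\[ M:=N/2,\qquad t:=10(\log_2N+2).\]
The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ and are uniform in all other parameters. Let $\zeta$ be a primitive $2N$-th root of unity, $\K:=\Q(\zeta)$ and $\OO:=\Z[\zeta]$. The roots of unity in $\K$ are the powers of $\zeta$, and $i:=\zeta^M$ is one of them. We write $\Nm$ for the absolute norm of an ideal or an element. See \cite{Washington} for the arithmetic of $\K$.

The basis $1,\zeta,\dots,\zeta^{N-1}$ is orthonormal for $\langle y,z\rangle:=\frac1N\Tr_{\K/\Q}(y\ol z)$. We use it to identify $\OO$ with $\Z^N$ and $\K\otimes\R$ with $\R^N$. An ideal $\fa$ is then a lattice of determinant $\Nm\fa$. The AM-GM inequality gives the \emph{trace inequality}
\begin{equation}\label{eq:trace}
(\Nm z)^{1/N}\le\|z\|\qquad(z\in\K).
\end{equation}

For a discrete set $X$ in a Euclidean space, let
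\[\rho_r(X):=\sum_{z\in X}e^{-\pi\|z\|^2/r^2},\qquad \vartheta(r):=\rho_r(\Z).\]
Poisson summation (see \cite{Banaszczyk}) shows that, for a lattice $L$ of rank $e$, a vector $z$ and $c\ge1$,
\begin{equation}\label{eq:gauss}
\rho_r(L+z)\le\rho_r(L),\qquad\rho_{cr}(L)\le c^e\rho_r(L).
\end{equation}
It also gives $\vartheta(r)=r\vartheta(1/r)$, whence
\begin{equation}\label{eq:theta}
\vartheta(r)\le1.01\,r\qquad(r\ge3/2).
\end{equation}

We rely on two published theorems.

\begin{theorem}[Regev and Stephens-Davidowitz \cite{RSD}]\label{thm:RM}
If every non-zero sublattice of a lattice $L\subset\R^N$ has determinant at least $1$, then $\rho_{1/t}(L)\le3/2$.
\end{theorem}

\begin{theorem}[Amoroso and Dvornicich \cite{AD}]\label{thm:AD}
A non-zero element of an abelian number field that is not a root of unity has absolute logarithmic Weil height at least $(\log5)/12$.
\end{theorem}

For lattices invariant under $\zeta$, the hypothesis of Theorem \ref{thm:RM} only has to be checked for $L$ itself. This is the usual argument with the canonical filtration \cite{Grayson}.

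\begin{lemma}\label{lemma:lattice}
Give $\K\otimes\R$ any Euclidean norm for which multiplication by $\zeta$ is an isometry. Let $L$ be a lattice of rank $N$ with $\zeta L=L$ and $\det L\ge\lambda^N$. Then $\rho_{\lambda/t}(L)\le3/2$. In particular, $L$ has at most $\frac32\exp(\pi t^2r^2/\lambda^2)$ points of norm at most $r$.
\end{lemma}

\begin{proof}
Let $\mu$ be the minimum of $(\det L')^{1/\operatorname{rank}L'}$ over the non-zero sublattices $L'$ of $L$. The inequality
\[\det(L_1+L_2)\det(L_1\cap L_2)\le\det L_1\det L_2\]
shows that a sum of two minimizers is a minimizer. Hence, if $L'$ is a minimizer, so is $L'+\zeta L'+\dots+\zeta^{N-1}L'$. This is a non-zero $\OO$-module, so it has rank $N$. Therefore $\mu^N\ge\det L\ge\lambda^N$, and Theorem \ref{thm:RM} applies to $\lambda^{-1}L$.
\end{proof}

Let $k\ge2$ be even. A \emph{$k$-random element} is a random $\alpha\in\OO$ whose coordinates are independent, each distributed as half the sum of $k$ independent uniform signs. Its coordinates are at most $k/2$ in absolute value. Put
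\[ s:=\sqrt{\pi(k+1)/2},\qquad\kappa:=\sqrt{3\pi/8}.\]
Note that $s/\sqrt2>3/2$, so \eqref{eq:theta} applies to both $s$ and $s/\sqrt2$.

\begin{lemma}\label{lemma:pointwise}
If $\alpha$ is $k$-random and $z\in\OO$, then $\PP(\alpha=z)\le(\kappa/s)^Ne^{-\pi\|z\|^2/s^2}$.
\end{lemma}

\begin{proof}
Let $p_e=2^{-k}\binom k{k/2+e}$. For $0\le e\le k/2$ and $u_j=(2j-1)/(k+1)$,
\[\frac{p_{\pm e}}{p_0}=\prod_{j=1}^e\frac{1-u_j}{1+u_j}\le\exp\Big(-2\sum_{j=1}^eu_j\Big)=\exp(-\pi e^2/s^2).\]
Replacing $k$ by $k+2$ multiplies $p_0^2s^2$ by $(k+1)(k+3)/(k+2)^2<1$. So $p_0^2s^2$ is largest at $k=2$, where it equals $\kappa^2$. Now multiply over the $N$ coordinates.
\end{proof}

\subsection{The ideals $\fv_w$ and $\fp_w$}

A \emph{mate} of $\alpha\in\OO$ is an element $\beta\in\OO$ with $\beta\ol\beta=\alpha\ol\alpha$. It is \emph{trivial} if it equals $\zeta^e\alpha$ or $\zeta^e\ol\alpha$ for some $e$. Call $w\in\K$ \emph{unitary} if $w\ol w=1$; all its conjugates then have modulus $1$. For such $w$, define
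\[\fv_w:=\{z\in\OO:wz\in\OO\},\qquad\lambda(w):=(\Nm\fv_w)^{1/N},\]
\[\fp_w:=(1+w)\fv_w,\qquad\Gamma_w:=\{z\in\OO:\ol z=wz\}.\]
Thus $\fv_w$ is the denominator ideal of $w$, and $\log\lambda(w)$ is the Weil height of $w$. Multiplying $w$ by a root of unity changes neither.

The map $J_w(z):=\ol{wz}$ is an orthogonal involution of $\R^N$ that maps $\fv_w$ onto itself. Hence $w\fv_w=\ol{\fv_w}$. It follows that $\fp_w$ is an integral ideal with
\begin{equation}\label{eq:p}
\ol{\fp_w}=\fp_w\qquad\text{and}\qquad\Nm\fp_w=\Nm(1+w)\,\lambda(w)^N\le(2\lambda(w))^N.
\end{equation}
Multiplication by $i$ exchanges the two eigenspaces of $J_w$, so each has dimension $M$. Their integer points are $\Gamma_w$ and $\Gamma_{-w}=i\Gamma_w$. These are orthogonal, isometric sublattices of $\fv_w$, and so
\begin{equation}\label{eq:square}
\rho_r(\Gamma_w)^2\le\rho_r(\fv_w).
\end{equation}

Our first lemma shows that every mate is obtained by conjugating a factor.

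\begin{lemma}\label{lemma:flip}
Let $\beta$ be a non-trivial mate of $\alpha$. Put $w=\ol\beta/\alpha$, $w'=\beta/\alpha$, $S=\alpha+\beta$ and $D=\alpha-\beta$. Then $w$ and $w'$ are unitary and are not roots of unity. Moreover:
\begin{enumerate}[$(i)$]
\item $\alpha\in\fv_w$ and $\lambda(w)\lambda(w')\le\|\alpha\|$;
\item $S\in\Gamma_w\setminus\{0\}$, $D\in\Gamma_{-w}\setminus\{0\}$ and $\|S\|^2+\|D\|^2=4\|\alpha\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only mate of $0$ is $0$, so $\alpha\ne0$, and the first assertion follows from the definitions. Clearly $\alpha$ lies in both $\fv_w$ and $\fv:=\fv_{w'}$. Write $(\alpha)=\fu\fv$. Since $w'\fv=\ol\fv$, we get $(\beta)=\fu\ol\fv$ and $(\ol\beta)=\ol\fu\fv$. Thus $w\fu=\ol\fu\subseteq\OO$, which means that $\fv_w$ divides $\fu$. So $\fv_w\fv_{w'}$ divides $(\alpha)$, and \eqref{eq:trace} gives $(i)$. Part $(ii)$ follows from $w\alpha=\ol\beta$, $w\beta=\ol\alpha$, $\beta\ne\pm\alpha$ and $\|\beta\|=\|\alpha\|$.
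\end{proof}

The next lemma is the heart of the proof. It says that $w$ can almost be recovered from $\fp_w$, and even from one short element of $\fp_w$.

\begin{lemma}\label{lemma:recover}
Let $1\le\Lambda\le\frac12N^{2/5}$. There is a number $R=R(N,\Lambda)$ with the following properties.
\begin{enumerate}[$(i)$]
\item For each non-zero ideal $\fp\subseteq\OO$, at most $R$ unitary elements $w$ have $\lambda(w)\le\Lambda$ and $\fp_w=\fp$.
\item For each non-zero $x\in\OO$ with $\|x\|\le N$, at most $R$ unitary elements $w$ have $\lambda(w)\le\Lambda$ and $x\in\fp_w$.
\item $R\le e^{O(N)}$, and $R\le e^{o(N)}$ if $\Lambda\le t^8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $c$ by $2\Lambda=N^c$, and let $B:=\binom{N+\lfloor20cN\rfloor}N$. Then $B\le2^{9N}$, and $B=e^{o(N)}$ if $\Lambda\le t^8$. We show that $R=B^2e^{o(N)}$ works.

Suppose that $\fp_w=\fp$ and $\lambda(w)\le\Lambda$. The element $\xi:=1/(1+w)$ determines $w$. It satisfies $\xi\fp=\fv_w$, so $\xi\in\fp^{-1}$. Let $Q:=N^{1/20}$. For each embedding $\sigma$ of $\K$ we have $2|\sigma\xi|\ge1$, so there is an integer $e_\sigma\ge0$ with
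\[Q^{e_\sigma}\le2|\sigma\xi|<Q^{e_\sigma+1}.\]
Multiplying over all $\sigma$ gives
\begin{equation}\label{eq:profile}
\Nm\fp\cdot\prod_\sigma Q^{e_\sigma}\le2^N\Nm\fv_w\le N^{cN}.
\end{equation}
In particular $\sum_\sigma e_\sigma\le20cN$, so there are at most $B$ possible vectors $(e_\sigma)$.

Fix one of these vectors. It takes equal values on complex conjugate embeddings. Consider the norm
\[\|z\|_*^2:=\frac1N\sum_\sigma Q^{-2e_\sigma}|\sigma z|^2,\]
for which multiplication by $\zeta$ is an isometry. In this norm, $\fp^{-1}$ has determinant at least $N^{-cN}$ by \eqref{eq:profile}, and $\|\xi\|_*\le Q$. By Lemma \ref{lemma:lattice}, the number of choices for $\xi$ is at most
\[\tfrac32\exp(\pi t^2Q^2N^{2c})\le\tfrac32\exp(\pi t^2N^{9/10})=e^{o(N)}.\]
So the count in $(i)$ is at most $Be^{o(N)}$.

In $(ii)$, the ideal $\fp_w$ divides $(x)$ and has norm at most $N^{cN}$ by \eqref{eq:p}. By \eqref{eq:trace}, $\Nm x\le N^N$. The only prime above $2$ is $(1-\zeta)$, and it divides $x$ at most $N\log_2N$ times. Every other prime of $\OO$ has norm congruent to $1$ modulo $2N$, hence greater than $N$. Counted with multiplicity, at most $N$ such primes divide $x$, and at most $cN$ of them divide $\fp_w$. So the number of choices for $\fp_w$ is at most
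\[(1+N\log_2N)\sum_{j\le cN}\binom Nj\le(1+N\log_2N)\,B.\]
Combining this with the bound for $(i)$ finishes the proof.
\end{proof}

We draw two consequences. The first improves the count $\Lambda^Ne^{o(N)}$, which one would get by counting the ideals $\fv_w$, to its square root.

\begin{lemma}\label{lemma:count}
If $1\le\Lambda\le t^8$, then at most $\Lambda^Me^{o(N)}$ unitary elements $w$ have $\lambda(w)\le\Lambda$.
\end{lemma}

\begin{proof}
We may ignore the $2N$ roots of unity. For any other $w$,
\[\prod_{e=0}^{2N-1}(1+\zeta^ew)=1-w^{2N}\]
is non-zero and has norm at most $2^N$. So $0<\Nm(1+\zeta^ew)\le2$ for some $e$. By \eqref{eq:p}, $\fp_{\zeta^ew}$ is then a non-zero self-conjugate ideal of norm at most $2\Lambda^N$. By Lemma \ref{lemma:recover}$(i)$, it is enough to show that there are at most $\Lambda^Me^{o(N)}$ such ideals.

Let $\K^+$ be the maximal real subfield of $\K$. The only finite prime ramified in $\K/\K^+$ is $(1-\zeta)$. So each of our ideals is $\fa\OO$ or $(1-\zeta)\fa\OO$, where $\fa$ is an integral ideal of $\K^+$ of norm at most $X:=\sqrt2\,\Lambda^M$. For any $\delta>0$, the number of such $\fa$ is at most
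\[X^{1+\delta}\prod_\fq\big(1-(\Nm\fq)^{-1-\delta}\big)^{-1}\le X^{1+\delta}\exp\Big(2\sum_\fq(\Nm\fq)^{-1-\delta}\Big),\]
where $\fq$ runs over the primes of $\K^+$. One prime lies above $2$. The others have norm congruent to $\pm1$ modulo $2N$, and at most $M$ of them have any given norm. Therefore
\[\sum_\fq(\Nm\fq)^{-1-\delta}\le\frac12+2M\sum_{j\ge1}(Nj)^{-1-\delta}\le\frac32+\frac1\delta.\]
Taking $\delta=N^{-1/2}$ gives the required bound.
\end{proof}

The second consequence says that the differences $D$ in Lemma \ref{lemma:flip} can be counted with only $M$ free coordinates, even though $w$ varies.

\begin{lemma}\label{lemma:D}
Let $\Lambda$ and $R$ be as in Lemma \ref{lemma:recover}, and let $d\in\OO$. Then
\[\sum_{(w,D)}e^{-\pi\|D\|^2/(4s^2)}\le2R\,\vartheta(s)^M,\]
where $w\ne\pm1$ is unitary with $\lambda(w)\le\Lambda$, and $D\in\Gamma_{-w}\cap(d+2\OO)$ satisfies $0<\|D\|\le N/2$.
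\end{lemma}

\begin{proof}
Put
\[x:=D+\ol D=(1-w)D\in\fp_{-w},\qquad y:=iD+\ol{iD}=(1+w)iD\in\fp_w.\]
Both are non-zero, and $\|x\|^2+\|y\|^2=4\|D\|^2\le N^2$. So at least one of $\|x\|^2$ and $\|y\|^2$ is at most $2\|D\|^2$.

Consider the pairs with $\|x\|^2\le2\|D\|^2$. By Lemma \ref{lemma:recover}$(ii)$, each $x$ arises from at most $R$ values of $w$, and $x$ and $w$ determine $D$. Moreover $x\in d+\ol d+2T$, where $T:=\{z+\ol z:z\in\OO\}$. The lattice $T$ has the orthogonal basis consisting of $2$ and $\zeta^j+\zeta^{-j}$ for $1\le j<M$, and these $M$ vectors have length at least $\sqrt2$. By \eqref{eq:gauss}, these pairs contribute at most
\[R\sum_{x\in d+\ol d+2T}e^{-\pi\|x\|^2/(8s^2)}\le R\,\vartheta(s)^M.\]
The pairs with $\|y\|^2\le2\|D\|^2$ are bounded in the same way, with $id$ in place of $d$.
\end{proof}

We can now state the result on a single cyclotomic field from which Theorem \ref{thm:main} will follow.

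\begin{theorem}\label{thm:mates}
There is an absolute constant $c_0>0$ such that the following hold for all large $N$. Let $\alpha\in\OO$ be $k$-random.
\begin{enumerate}[$(i)$]
\item If $t^6\le k\le N^{1/4}$, then $\alpha$ has a non-trivial mate with probability at most $e^{-c_0N}$.
\item Let $2\le k<t^6$ and $d\in\OO$. With probability at least $1-e^{-c_0N}$, there is no non-trivial mate $\beta$ of $\alpha$ such that $\alpha-\beta\in d+2\OO$ and all coordinates of $\beta$ are at most $k/2$ in absolute value.
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections. Both use the notation of Lemma \ref{lemma:flip}. Since $\alpha=(S+D)/2$, Lemmas \ref{lemma:pointwise} and \ref{lemma:flip} show that a given pair $(S,D)$ can arise with probability at most
\begin{equation}\label{eq:weight}
(\kappa/s)^N\,e^{-\pi\|S\|^2/(4s^2)}\,e^{-\pi\|D\|^2/(4s^2)}.
\end{equation}
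Also, $\|S\|,\|D\|\le2\|\alpha\|\le k\sqrt N\le N/2$ in both parts.

\subsection{Mates of a random element when $k\ge t^6$}

\begin{proof}[Proof of Theorem \ref{thm:mates}$(i)$]
Suppose that $\beta$ is a non-trivial mate of $\alpha$. Replacing $\beta$ by $\ol\beta$ exchanges $w$ and $w'$, so we may assume that $\lambda(w)\le\lambda(w')$. Theorem \ref{thm:AD} and Lemma \ref{lemma:flip}$(i)$ give
\[5^{1/12}\le\lambda(w)\le\|\alpha\|^{1/2}\le N^{3/8}.\]
We split this range at $t^2$.

\medskip
\textbf{Case 1:} $\lambda(w)\le t^2$.

Here we only use the fact that $\alpha\in\fv_w$.

\begin{claim}\label{claim:smooth}
If $w$ is a fixed unitary element with $\lambda(w)\le t^2$, then $\PP(\alpha\in\fv_w)\le\frac32\lambda(w)^{-N}$.
\end{claim}

\begin{proof}
Let $\lambda=\lambda(w)$, and let $L\supseteq\Z^N$ be the lattice dual to $\fv_w$. It is invariant under $\zeta$ and has determinant $\lambda^{-N}$. Represent each class of $L/\Z^N$ by a vector $\theta\in[-\frac12,\frac12]^N$. Orthogonality of characters, together with $\cos\pi u\le e^{-\pi^2u^2/2}$ for $|u|\le\frac12$, gives
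\[\PP(\alpha\in\fv_w)=\lambda^{-N}\sum_{\theta\in L/\Z^N}\prod_j(\cos\pi\theta_j)^k\le\lambda^{-N}\rho_r(L),\qquad r:=(\pi k/2)^{-1/2}.\]
Since $r\le t^{-3}\le1/(\lambda t)$, Lemma \ref{lemma:lattice} gives $\rho_r(L)\le3/2$.
\end{proof}

Let $\lambda_j:=5^{1/12}e^{j/N}$ for $j\ge0$. By Lemma \ref{lemma:count}, at most $\lambda_j^Me^{o(N)}$ of the elements $w$ in this case satisfy $\lambda_j\le\lambda(w)<\lambda_{j+1}$. By Claim \ref{claim:smooth}, they contribute at most $\lambda_j^{-M}e^{o(N)}$ in total. Only $O(N\log t)$ values of $j$ occur, so Case 1 has probability at most $5^{-N/24}e^{o(N)}$.

\medskip
\textbf{Case 2:} $t^2<\lambda(w)\le N^{3/8}$.

Lemma \ref{lemma:lattice} gives $\rho_t(\fv_w)\le3/2$. Since $2s\ge t$, it follows from \eqref{eq:square} and \eqref{eq:gauss} that
\[\sum_{S\in\Gamma_w}e^{-\pi\|S\|^2/(4s^2)}\le\rho_{2s}(\fv_w)^{1/2}\le2\,(2s/t)^M.\]
Sum \eqref{eq:weight} first over $S$, and then over $(w,D)$. For the second sum, apply Lemma \ref{lemma:D} with $\Lambda=N^{3/8}$ to each of the $2^N$ classes of $\OO/2\OO$. Using \eqref{eq:theta} and $R\le e^{O(N)}$, we find that Case 2 has probability at most
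\[(\kappa/s)^N\cdot2\,(2s/t)^M\cdot2^N\cdot2R\,(1.01s)^M\le e^{O(N)}\,t^{-M}.\]
This is less than $e^{-N}$ for large $N$, because $t\to\infty$.
\end{proof}

\subsection{Mates of a random element when $k<t^6$}

In this range a loss of $e^{O(N)}$ is not affordable, and the congruence is essential.

\begin{proof}[Proof of Theorem \ref{thm:mates}$(ii)$]
Suppose that a mate $\beta$ as in the statement exists. Then $S$ and $D$ both lie in $d+2\OO$, and their coordinates are at most $k$ in absolute value.

\medskip
\textbf{Case 1:} $\lambda(w)>kt^2$.

Replacing $\beta$ by $-\beta$ exchanges $S$ and $D$ and preserves all our assumptions. So we may assume that $\|D\|\le\|S\|$. Then \eqref{eq:weight} is at most $(\kappa/s)^Ne^{-\pi\|D\|^2/(2s^2)}$.

The element $D$ determines $w=-\ol D/D$. Given $w$, the element $S$ lies in $\fv_w$ and has $\|S\|\le k\sqrt N$. By Lemma \ref{lemma:lattice}, there are at most $\frac32e^{\pi N/t^2}=e^{o(N)}$ choices for $S$. Summing over $D\in d+2\OO$ by \eqref{eq:gauss} and \eqref{eq:theta}, we see that Case 1 has probability at most
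\[(\kappa/s)^N\,\vartheta(s/\sqrt2)^N\,e^{o(N)}\le\big(1.01\,\kappa/\sqrt2\big)^Ne^{o(N)}\le0.78^Ne^{o(N)}.\]

\medskip
\textbf{Case 2:} $\lambda(w)\le kt^2$.

Now there may be exponentially many choices for $S$. We show that their total weight is essentially no greater than the bound for $w=1$. The proof is a discrete form of the Cauchy--Binet approach to the Brascamp--Lieb inequality (cf.\ \cite{Barthe}).

\begin{claim}\label{claim:S}
Fix a unitary $w$, and let $\mathcal S$ be the set of elements of $\Gamma_w\cap(d+2\OO)$ whose coordinates are at most $k$ in absolute value. Then
\[\sum_{S\in\mathcal S}e^{-\pi\|S\|^2/(4s^2)}\le\vartheta(s/\sqrt2)^M\,e^{o(N)}.\]
\end{claim}

\begin{proof}
Let $V$ be the fixed space of $J=J_w$, and let $U$ be an $N\times M$ matrix whose columns form an orthonormal basis of $V$. The orthogonal projection onto $V$ is $\Pi=UU^{\mathsf T}=(1+J)/2$.

Choose a random set $I$ of $M$ rows, with probability $\det(U_I)^2$. By the Cauchy--Binet formula, these probabilities add up to $1$. The same formula, applied to $U$ with row $j$ deleted, gives $\PP(j\notin I)=1-\Pi_{jj}$.

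If $\det U_I\ne0$, then a vector of $V$ is determined by its coordinates in $I$. For each such $I$, \eqref{eq:gauss} gives
\[\sum_{S\in\mathcal S}\exp\Big(-\frac\pi{2s^2}\sum_{j\in I}S_j^2\Big)\le\prod_{j\in I}\rho_{\sqrt2s}(d_j+2\Z)\le\vartheta(s/\sqrt2)^M.\]
Averaging over $I$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:jensen}
\sum_{S\in\mathcal S}\exp\Big(-\frac\pi{2s^2}\sum_j\Pi_{jj}S_j^2\Big)\le\vartheta(s/\sqrt2)^M.
\end{equation}

It remains to estimate $\Pi_{jj}=(1+J_{jj})/2$. We have
\[J_{jj}=\langle\ol w\zeta^{-j},\zeta^j\rangle=\langle\ol w,\zeta^{2j}\rangle.\]
As $j$ runs from $0$ to $N-1$, each coordinate of $\ol w$ occurs here at most twice, up to sign. Hence $\sum_jJ_{jj}^2\le2\|w\|^2=2$, and so $\sum_j|J_{jj}|\le\sqrt{2N}$. For $S\in\mathcal S$, this gives
\[\sum_j\Pi_{jj}S_j^2\le\tfrac12\|S\|^2+k^2\sqrt N.\]
Since $k^2\sqrt N=o(N)$, the claim follows from \eqref{eq:jensen}.
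\end{proof}

Sum \eqref{eq:weight} over $S$ by Claim \ref{claim:S}, and then over $(w,D)$ by Lemma \ref{lemma:D} with $\Lambda=t^8$. Here $R\le e^{o(N)}$. So Case 2 has probability at most
\[(\kappa/s)^N\,\vartheta(s/\sqrt2)^M\,\vartheta(s)^M\,e^{o(N)}\le\Big(\frac{1.01^2\kappa^2}{\sqrt2}\Big)^Me^{o(N)}\le0.86^Me^{o(N)}.\]
Both cases have exponentially small probability, as required.
\end{proof}

\subsection{Final step}

It remains to pass from the individual fields to the sequence itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N_0$ be the least power of two with $N_0\ge n^{4/5}$. A \emph{level} is a power of two $N$ with $N_0\le N\le n/2$. For each level, let $\zeta_{2N}$ be a primitive $2N$-th root of unity, and let $\OO_N:=\Z[\zeta_{2N}]$.

Choose $a\in\{\pm1\}^n$ uniformly at random, and put $\alpha_N:=a(\zeta_{2N})/2$. The $j$-th coordinate of $\alpha_N$ is $\frac12\sum_e(-1)^ea_{j+eN}$, where $0\le e<n/N$. So $\alpha_N$ is a $k$-random element of $\OO_N$, with $k=n/N\le N^{1/4}$.

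\begin{claim}\label{claim:typical}
With probability at least $1-\exp(-n^{1/6})$, the following all hold.
\begin{enumerate}[$(i)$]
\item At every level $N$, a mate $\beta$ of $\alpha_N$ is trivial whenever its coordinates are at most $n/(2N)$ in absolute value and $(1-\zeta_{2N}^{N_0})(\alpha_N-\beta)\in2\OO_N$.
\item At every level $N$, we have $\zeta_{2N}^e\ol{\alpha_N}\not\equiv\alpha_N\pmod2$ for all $e$, and $\zeta_{2N}^e\alpha_N\not\equiv\alpha_N\pmod2$ unless $N$ divides $e$.
\item The sequence $a$ is not constant on any residue class modulo $N_0$.
\end{enumerate}
\end{claim}

\begin{proof}
Consider $(i)$ at level $N$. If $k\ge t^6$, it fails with probability at most $e^{-c_0N}$, by Theorem \ref{thm:mates}$(i)$. Suppose that $k<t^6$, so that $N_0=o(N)$. In the ring $\OO_N/2\OO_N\cong\mathbb F_2[x]/(1+x)^N$, exactly $2^{N_0}$ elements are annihilated by $1-x^{N_0}=(1+x)^{N_0}$. Applying Theorem \ref{thm:mates}$(ii)$ to each of these classes bounds the failure probability by $2^{N_0}e^{-c_0N}\le e^{-c_0N/2}$.

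The reduction of $\alpha_N$ modulo $2$ is uniform in $\mathbb F_2^N$. Each congruence in $(ii)$ says that it is invariant under a non-identity rotation or reflection of $\Z_N$, and such a permutation has at most $N/2+1$ cycles. So $(ii)$ fails at level $N$ with probability at most $2N\cdot2^{1-N/2}$.

Finally, $(iii)$ fails with probability at most $N_0\,2^{1-n/N_0}$, and $n/N_0>n^{1/5}/2$. There are fewer than $\log_2n$ levels, and each is at least $n^{4/5}$. Adding up these bounds proves the claim.
\end{proof}

Fix $a$ satisfying the three conditions, and let $b\in\{\pm1\}^n$ have the same periodic autocorrelation. We must show that $b\in\mathcal Ga$. Put
\[\beta_N:=b(\zeta_{2N})/2\qquad\text{and}\qquad\Delta(x):=\tfrac12\big(a(x)-b(x)\big)\in\Z[x].\]
Then $\beta_N$ is a mate of $\alpha_N$, and its coordinates are at most $n/(2N)$ in absolute value. Moreover, $\beta_N=\alpha_N$ if and only if $1+x^N$ divides $\Delta$.

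Shifting, reversing and negating $b$ replace $\beta_N$ by $\zeta_{2N}\beta_N$, $\ol{\beta_N}$ and $-\beta_N$, respectively. None of these affects whether $\beta_N$ is a trivial mate.

\begin{claim}\label{claim:align}
Suppose that $\beta_{N'}$ is a trivial mate of $\alpha_{N'}$ at every level $N'\le N$. Then, after replacing $b$ by a suitable member of $\mathcal Gb$, the polynomial $\Delta$ is divisible by $(x^{2N}-1)/(x^{N_0}-1)$.
\end{claim}

\begin{proof}
The quotient is the product of $1+x^{N'}$ over the levels $N'\le N$. So we have to arrange that $\beta_{N'}=\alpha_{N'}$ at all these levels.

A shift, and possibly a reversal, gives $\beta_N=\alpha_N$. If $N=N_0$, we are done. Otherwise, let $N'<N$ be a level. The factor $1+x^N$ of $\Delta$ takes the value $2$ at $\zeta_{2N'}$, so $\beta_{N'}\equiv\alpha_{N'}\pmod2$. As $\beta_{N'}$ is a trivial mate, Claim \ref{claim:typical}$(ii)$ forces $\beta_{N'}=\pm\alpha_{N'}$.

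Negating $b$ and shifting it by $N$ fixes $\beta_N$ and changes the sign of every lower $\beta_{N'}$. So we may also assume that $\beta_{N/2}=\alpha_{N/2}$. Now $(1+x^N)(1+x^{N/2})$ divides $\Delta$, and hence $\beta_{N'}\equiv\alpha_{N'}\pmod4$ at every level $N'\le N/4$. If $\beta_{N'}=-\alpha_{N'}$ at such a level, then $\alpha_{N'}\equiv0\pmod2$, contrary to Claim \ref{claim:typical}$(ii)$. So all the signs are positive.
\end{proof}

We show by induction that $\beta_N$ is a trivial mate of $\alpha_N$ at every level. At level $N_0$ we have $1-\zeta_{2N_0}^{N_0}=2$, so Claim \ref{claim:typical}$(i)$ applies directly. Let $N>N_0$, and assume the statement at all lower levels. By Claim \ref{claim:align}, we may suppose that $x^N-1$ divides $(x^{N_0}-1)\Delta(x)$. Evaluating at $\zeta_{2N}$ gives
\[(1-\zeta_{2N}^{N_0})(\alpha_N-\beta_N)\in2\OO_N.\]
By Claim \ref{claim:typical}$(i)$, the mate $\beta_N$ is trivial, which completes the induction.

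Apply Claim \ref{claim:align} once more, with $N=n/2$. After moving $b$ within its orbit, $\Delta$ is divisible by $1+x^{N_0}+\dots+x^{n-N_0}$. Since $\deg\Delta<n$, the differences $a_j-b_j$ are constant on each residue class modulo $N_0$. If this constant were $2$ or $-2$ on some class, then $a$ would be constant on that class, contrary to Claim \ref{claim:typical}$(iii)$. Hence $b=a$, and $a$ is not ambiguous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
A non-identity element of $\mathcal G$ fixes at most $2^{n/2+1}$ sequences. Together with Theorem \ref{thm:main}, this shows that all but $O(2^n\exp(-n^{1/6}))$ sequences are unambiguous and have trivial stabilizer. These sequences form orbits of size $4n$, and no two of the orbits share an autocorrelation. This proves $(ii)$.

Let $A$ correspond to one of these sequences, and let $B$ be homometric to $A$. Then $|B|=d_B(0)=|A|$. By \eqref{eq:dictionary}, $B$ is a translate or a reflection of either $A$ or its complement. If $|A|\ne n/2$, the complement has the wrong size, so $B$ is a trivial partner. If $|A|=n/2$, the complement is homometric to $A$ by \eqref{eq:dictionary}, and it is a non-trivial partner because the stabilizer is trivial. This proves $(i)$.
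\end{proof}

\section*{AI statement}

This article, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\end{document}
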